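\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\BH}{\mathcal{B}(H)}
\newcommand{\KH}{\mathcal{K}(H)}
\newcommand{\kn}{\mathcal{K}(\mathcal{N})}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Alg}{Alg}
\numberwithin{equation}{section}

\begin{document}
\title[Elementary operators on nest algebras]{Compact and weakly compact elementary operators on nest algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

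\begin{abstract}
Let $\N$ be a nest on a Hilbert space $H$. We characterize the compact and the weakly compact elementary operators of arbitrary length on $\Alg\N$. A sum of $m$ multiplication operators has either property if and only if it can be rewritten as a sum of $m$ multiplication operators that each have it. We find an exact formula, in terms of the symbols, for the distance of an elementary operator from the weakly compact operators. This distance is also the norm, the completely bounded norm, the essential norm and the weak essential norm of the operator induced on $\Alg\N/(\Alg\N\cap\KH)$. The distance from the compact operators is estimated within a factor $2/\sqrt3$, and this factor is optimal.
\end{abstract}

\maketitle

\section{INTRODUCTION}

An \textit{elementary operator} on a Banach algebra is a finite sum $\Phi=\sum_{i=1}^m M_{a_i,b_i}$ of \textit{multiplication operators} $M_{a,b}(x)=axb$. The elements $a_i,b_i$ are its \textit{symbols}. On the algebra $\BH$ of bounded operators on a Hilbert space, the compactness properties of such maps are well understood. A non-zero $M_{a,b}$ is compact exactly when both symbols are compact, by a theorem of Vala \cite{vala}. Akemann and Wright \cite{ake} proved that it is weakly compact exactly when at least one of them is. Fong and Sourour \cite{fs} treated sums: every compact elementary operator on $\BH$ has a representation with compact symbols. Versions of their theorem for C*-algebras are due to Mathieu \cite{m} and Timoney \cite{tim}.

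The Calkin algebra carries no non-zero compact elementary operator \cite{apf}, \cite{mag}, and no non-zero weakly compact one \cite{m}. These facts have a quantitative form. By the work of Apostol and Fialkow \cite{apf} and of Saksman and Tylli \cite{st}, the distance of an elementary operator on $\BH$ from the weakly compact operators equals the norm of the induced operator on the Calkin algebra, and also its essential and weak essential norms. On the Calkin algebra the norm of an elementary operator moreover agrees with its completely bounded norm; see the survey \cite{msurvey}.

For nest algebras, derivations were considered by Peligrad \cite{pel}. The work closest to ours is that of Andreolas and Anoussis \cite{aa}. They characterized the compactness and the weak compactness of a single operator $M_{a,b}$ on a nest algebra, and proved that a weakly compact multiplication operator on the quotient by the compact operators is zero. They also showed that the theorem of Fong and Sourour, as stated above, is false for nest algebras. Multiplication operators on semicrossed products were later studied in \cite{aam}. We know of no characterization for general elementary operators on a nest algebra. The difficulty is that the terms of a sum may cancel in different ways at different places of the nest.

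In this paper we treat all elementary operators on all nest algebras. In the second section we characterize the compact ones and show that, after a linear change of symbols, each of the $m$ terms is compact (Theorem \ref{compact}). We also estimate the distance from the compact operators with best possible constants. We do not obtain an exact formula for that distance, and Example \ref{sharp} shows that the natural candidate is false. In the third section we compute the norm and the completely bounded norm by means of increasing matrix-valued step functions $W$ on the nest. In the fourth section we prove that the distance of $\Phi$ from the weakly compact operators is exactly
\[
\inf_W\|\ba W^{-1/2}\|_e\,\|W^{1/2}\bb\|_e ,
\]
where $\ba$ is the row of the $a_i$ and $\bb$ the column of the $b_i$ (Theorem \ref{distance}). From this we derive the characterization of weak compactness (Theorem \ref{weak}). In the last section we extend the identities quoted above from the Calkin algebra to the quotient of any nest algebra by its compact operators.

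We now fix the notation. The Hilbert space $H$ is complex and infinite dimensional, and need not be separable. We write $\KH$ for the compact operators, $\F$ for the directed set of all finite rank projections, and $uv^*$ for the operator $w\mapsto\langle w,v\rangle u$. For an operator $T$ between Banach spaces, $\|T\|_e$ and $\|T\|_w$ are its distances from the compact and from the weakly compact operators between the same spaces.

A nest $\N$ is a strongly closed chain of projections containing $0$ and $I$. Its nest algebra is
\[
\A=\Alg\N=\{x\in\BH:P^\perp xP=0\text{ for all }P\in\N\}.
\]
The closed unit ball of $\A$ is $\A_1$, and $\kn=\A\cap\KH$. We put $P_-=\vee\{Q\in\N:Q<P\}$ and $P_+=\wedge\{Q\in\N:Q>P\}$, with $0_-=0$ and $I_+=I$. We use three standard facts from \cite{dav}. The order topology of $\N$ is compact and agrees with the strong operator topology. If $u\in PH$ and $v\in P_-^\perp H$, then $uv^*\in\A$. Finally, $\kn$ is w*-dense in $\A$, by a theorem of Erdos \cite{erdos}.

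Throughout, $a_i,b_i$ are arbitrary operators in $\BH$ and
\[
\Phi(x)=\sum_{i=1}^m a_ixb_i=\ba(1\otimes x)\bb ,
\]
where $\ba:H^m\to H$ is a row, $\bb:H\to H^m$ is a column and $H^m=\mathbb C^m\otimes H$. The formula makes sense for every $x\in\BH$, but \emph{the domain of $\Phi$ is always $\A$}. The range space is $\BH$ or, when all the symbols lie in $\A$, the algebra $\A$. The results and the proofs are valid for both choices. Note that $\|\ba\|_e=\inf_{F\in\F}\|F^\perp\ba\|$ and $\|\bb\|_e=\inf_{F\in\F}\|\bb F^\perp\|$.

For $\lambda,\mu\in\mathbb C^m$ we set $a_\lambda=\sum\lambda_ia_i$, $b_\mu=\sum\mu_ib_i$ and $\mu\cdot\lambda=\sum\mu_i\lambda_i$. The annihilator of a subspace $Z$ under this pairing is $Z^\circ$. If $(\lambda^j)$ and $(\mu^j)$ are dual bases, then the operators $c_j=a_{\lambda^j}$ and $d_j=b_{\mu^j}$ satisfy $\Phi=\sum_{j=1}^mM_{c_j,d_j}$. We call this a \textit{change of symbols}. If the old symbols belong to $\A$, so do the new ones.

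\section{COMPACT ELEMENTARY OPERATORS}

A nest algebra may contain no non-zero finite rank projection. The first two lemmas provide substitutes.

\begin{lemma}\label{approx}
Let $F\in\F$ and $\delta>0$. There are a finite rank operator $f$ with $F\le f\le I$ and an operator $k\in\kn$ with $\|f-k\|<\delta$. In particular $fF=Ff=F$.
\end{lemma}
\begin{proof}
The finite rank operators $f$ with $F\le f\le I$ form a convex set. If its distance from $\kn$ were at least $\delta$, there would be a trace class operator $T$ annihilating $\kn$ with $\operatorname{Re}\tr(Tf)\ge\delta$ for all such $f$. Letting $f$ increase through $\F$ gives $\operatorname{Re}\tr T\ge\delta$. But $\tr T=0$, because $I$ is in the w*-closure of $\kn$.
\end{proof}

\begin{lemma}\label{hump}
Suppose that a finite set $\Omega(F)\subseteq F^\perp H$ is given for each $F\in\F$, and let $\delta>0$. There are $F_n\in\F$, positive finite rank contractions $h_n$ with mutually orthogonal ranges, and $k_n\in\kn$ such that $h_n$ fixes the vectors of $\Omega(F_n)$ and $\|h_n-k_n\|<2^{-n}\delta$, for all $n\ge1$.
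\end{lemma}
\begin{proof}
Put $f_0'=0$. We use Lemma \ref{approx} twice at each step, with tolerance $2^{-n-1}\delta$. First choose $f_n$ dominating the range projection of $f'_{n-1}$, and let $F_n$ be the range projection of $f_n$. Then choose $f_n'$ dominating the projection onto the span of $F_nH$ and $\Omega(F_n)$. The operator $h_n=f_n'-f_n$ is a positive contraction whose distance from $\kn$ is less than $2^{-n}\delta$, and it fixes $\Omega(F_n)$. For $l<n$, both $f_n$ and $f_n'$ fix the range of $h_l$, so $h_nh_l=0$.
\end{proof}

The failure of compactness is measured by the two numbers
\[
\alpha(\Phi)=\inf_{F\in\F}\sup_{x\in\A_1}\|F^\perp\Phi(x)\|,\qquad
\beta(\Phi)=\inf_{F\in\F}\sup_{x\in\A_1}\|\Phi(x)F^\perp\| .
\]

\begin{proposition}\label{ess}
We have
\[
\max\{\alpha(\Phi),\beta(\Phi)\}\le\|\Phi\|_e\le\frac{2}{\sqrt3}\max\{\alpha(\Phi),\beta(\Phi)\}.
\]
\end{proposition}
\begin{proof}
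Let $\delta>0$. For each $F\in\F$ choose $x_F\in\A_1$ and unit vectors $\xi_F,\eta_F$ such that $\eta_F$ is orthogonal to every $a_iFH$ and $|\langle\Phi(x_F)\xi_F,\eta_F\rangle|>\alpha(\Phi)-\delta$. Apply Lemma \ref{hump} to $\Omega(F)=\{a_i^*\eta_F:i\le m\}$, and write $x_n,\xi_n,\eta_n$ for the choices made at $F_n$. Then
\[
\langle\Phi(h_nx_n)\xi_n,\eta_n\rangle=\langle\Phi(x_n)\xi_n,\eta_n\rangle .
\]
The operators $y_n=k_nx_n\in\kn$ satisfy $\|y_n-h_nx_n\|\to0$, so $\limsup\|y_n\|\le1$ and $y_n\to0$ in the weak operator topology. Since they are compact, they form a weakly null sequence. Hence $\|Ty_n\|\to0$ for every compact map $T$ on $\A$, and $\|\Phi-T\|\ge\alpha(\Phi)-\delta$. The argument for $\beta(\Phi)$ is the same, with $\xi_F$ orthogonal to every $b_i^*FH$, $\Omega(F)=\{b_i\xi_F:i\le m\}$ and $y_n=x_nk_n$.

For the upper estimate fix $F\in\F$ and take $f,k$ from Lemma \ref{approx}. Let $y\in\BH$. Parrott's theorem \cite{parrott} provides $z=FzF$ such that $w=y-z$ has norm $\max\{\|F^\perp y\|,\|yF^\perp\|\}$. Since $fzf=z$,
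\[
y-fyf=w-fwf=\frac1{2\sqrt3}
\begin{bmatrix}I+f&\sqrt3(I-f)\end{bmatrix}
\begin{bmatrix}w&0\\0&w\end{bmatrix}
\begin{bmatrix}\sqrt3(I-f)\\ I+f\end{bmatrix}.
\]
The row and the column have norm at most $2$, because $(I+f)^2+3(I-f)^2=4(I-f+f^2)\le4I$. Therefore
\[
\|y-kyk\|\le\frac2{\sqrt3}\max\{\|F^\perp y\|,\|yF^\perp\|\}+\delta(2+\delta)\|y\| .
\]
The map $x\mapsto k\Phi(x)k$ is compact by Vala's theorem. It remains to put $y=\Phi(x)$, let $\delta\to0$ and let $F$ increase.
\end{proof}

The following fact of linear algebra is a familiar form of the Bruhat decomposition.

\begin{lemma}\label{flags}
Given two chains of subspaces of $\mathbb C^m$, there is a basis $(\lambda^j)$ such that every member of either chain is spanned by a subset of the basis. If $Z$ is such a member, $(\mu^j)$ is the dual basis and $\lambda^j\notin Z$, then $\mu^j\in Z^\circ$.
\end{lemma}
\begin{proof}
Enlarge the chains to complete flags $(X_i)$ and $(Y_l)$. Choose $\lambda^i\in X_i\setminus X_{i-1}$ lying in $Y_l$ with $l$ as small as possible. Then $\lambda^1,\dots,\lambda^i$ span $X_i$. If $w\in Y_l\cap(X_i\setminus X_{i-1})$, then $\lambda^i\in Y_l$, and $w-t\lambda^i\in Y_l\cap X_{i-1}$ for some scalar $t$. By induction on $i$, the vector $w$ is a combination of basis vectors lying in $Y_l$. The last assertion is immediate.
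\end{proof}

\begin{theorem}\label{compact}
The following are equivalent.
\begin{enumerate}
\item $\Phi$ is compact.
\item $\Phi$ is not bounded below on any subspace of $\A$ isometric to $\ell^2$.
\item For every $P\in\N$, the tensor $\sum_{i=1}^m a_iP\otimes P_-^\perp b_i$ belongs to the algebraic tensor product $\KH\otimes\KH$.
\item There is a change of symbols such that, for every $j$ and every $P\in\N$, either one of $c_jP$ and $P_-^\perp d_j$ is zero or both are compact.
\item There is a change of symbols such that every $M_{c_j,d_j}$ is compact on $\A$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (5)$\Rightarrow$(1)$\Rightarrow$(2) are clear. For $P\in\N$ put
\[
Z_P=\{\lambda:a_\lambda P=0\},\quad C_P=\{\lambda:a_\lambda P\in\KH\},\quad Z_P'=\{\mu:P_-^\perp b_\mu=0\}.
\]
A tensor lies in $\KH\otimes\KH$ if and only if all its slices, by linear functionals on either factor, are compact. So (3) says that for every $P$
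\begin{equation}\label{slices}
P_-^\perp b_\mu\in\KH\ \text{ for all }\mu\in Z_P^\circ,\qquad\text{and}\qquad (Z_P')^\circ\subseteq C_P .
\end{equation}

(2)$\Rightarrow$(3). The space $Z_P^\circ$ is spanned by the vectors $\mu=(\langle a_iu,\eta\rangle)_i$ with $u\in PH$ and $\eta\in H$. For such a $\mu$ and for $v\in P_-^\perp H$ we have $\Phi(uv^*)^*\eta=b_\mu^*v$. If $P_-^\perp b_\mu$ is not compact, then $b_\mu^*$ is bounded below on a closed separable infinite dimensional subspace $V$ of $P_-^\perp H$. Then $\Phi$ is bounded below on $\{uv^*:v\in V\}$, contrary to (2). Likewise, $(Z_P')^\circ$ is spanned by the vectors $\lambda=(\langle b_i\xi,v\rangle)_i$ with $v\in P_-^\perp H$ and $\xi\in H$. The identity $\Phi(uv^*)\xi=a_\lambda u$, for $u\in PH$, shows in the same way that $a_\lambda P$ is compact.

(3)$\Rightarrow$(4). Apply Lemma \ref{flags} to the chains $(Z_P)$ and $(C_P)$. If $c_jP\ne0$, then $\mu^j\in Z_P^\circ$, and $P_-^\perp d_j$ is compact by \eqref{slices}. If $c_jP$ is not compact, then $\mu^j\in C_P^\circ\subseteq Z_P'$, that is, $P_-^\perp d_j=0$. This proves (4).

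(4)$\Rightarrow$(5). Let $c=c_j$ and $d=d_j$. We claim that
\begin{equation}\label{two}
\inf_{P\in\N}\big(\|cP\|+\|P^\perp d\|_e\big)=0,\qquad
\inf_{P\in\N}\big(\|cP\|_e+\|P^\perp d\|\big)=0 .
\end{equation}

Let $R$ be the largest element of $\N$ with $cR=0$. By (4), $P_-^\perp d$ is compact for every $P>R$. If $R=I$ or $R_+>R$, the first expression vanishes at $P=R$. Suppose that $R_+=R<I$. If $cP$ is compact for some $P>R$, then $\|cP\|\to0$ as $P$ decreases to $R$, and the first infimum is zero. Otherwise $P^\perp d=0$ for all $P>R$. Then $R^\perp d=0$, and we again take $P=R$.

Now let $Q$ be the least element of $\N$ with $Q^\perp d=0$. By (4), $cP$ is compact whenever $P_-<Q$. If $Q=0$ or $Q_-<Q$, the second expression vanishes at $P=Q$. Suppose that $Q_-=Q>0$. If $P^\perp d$ is compact for some $P<Q$, then $\|P^\perp d\|\to0$ as $P$ increases to $Q$, and the second infimum is zero. Otherwise $cP=0$ for all $P<Q$. Then $cQ=0$, and we take $P=Q$. This proves \eqref{two}.

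For $x\in\A$ and $P\in\N$ we have
\begin{equation}\label{split}
cxd=(cP)xd+(cP^\perp)x(P^\perp d).
\end{equation}
Consequently
\[
\beta(M_{c,d})\le\|cP\|\|d\|+\|c\|\|P^\perp d\|_e,\qquad
\alpha(M_{c,d})\le\|cP\|_e\|d\|+\|c\|\|P^\perp d\| .
\]
Both numbers vanish by \eqref{two}, and $M_{c,d}$ is compact by Proposition \ref{ess}.
\end{proof}

\begin{remark}
For $m=1$ and symbols in $\A$, the equivalence of (1) and (4) is \cite[Theorem 2.2]{aa}. For $\N=\{0,I\}$ we recover the theorem of Fong and Sourour. By \cite[Example 2.6]{aa}, one cannot require the symbols in (5) to be compact. However, the proof of Proposition \ref{ess} shows that a compact $\Phi$ is a norm limit of maps $x\mapsto k\Phi(x)k$ with $k\in\kn$, and these do have compact symbols.
\end{remark}

The lower bound in Proposition \ref{ess} is attained by the identity map. One might expect it always to be attained. The next example shows that the constant $2/\sqrt3$ cannot be lowered, even for multiplication operators.

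\begin{example}\label{sharp}
Let $H_0$ have an orthonormal basis $(e_n)_{n\ge0}$ and let $H=H_0^5$. Let $\A$ consist of the upper triangular operator matrices $(x_{ij})_{i,j=0}^4$, and denote the scalar matrix units by $E_{ij}$. Put $E=e_0e_0^*$, $s=\sqrt{2/3}$, $t=\sqrt{1/3}$ and
\[
(u_1,v_1)=(sE,E^\perp),\quad(u_2,v_2)=(sE^\perp,E),\quad(u_3,v_3)=(tE^\perp,E^\perp).
\]
The map $\Psi(x)=E_{04}\otimes\sum_{l=1}^3u_lx_{ll}v_l$ is elementary, with symbols $E_{0l}\otimes u_l$ and $E_{l4}\otimes v_l$ in $\A$. Taking $F=1\otimes E$ shows that $\alpha(\Psi)$ and $\beta(\Psi)$ are at most $(s^2+t^2)^{1/2}=1$. The contractions $x_n=\operatorname{diag}(0,e_0e_n^*,e_ne_0^*,e_ne_n^*,0)$, $n\ge1$, tend weakly to zero. Hence
\[
\|\Psi\|_e\ge\limsup_n\|\Psi(x_n)\|=\left\|\begin{bmatrix}0&s\\ s&t\end{bmatrix}\right\|=\frac2{\sqrt3},
\]
and the upper bound of Proposition \ref{ess} is attained.

Now let $r>1$, $a=\sum_{l=1}^3r^lE_{0l}\otimes u_l$ and $b=\sum_{l=1}^3r^{-l}E_{l4}\otimes v_l$. Then
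\[
axb=E_{04}\otimes\sum_{l\le l'}r^{l-l'}u_lx_{ll'}v_{l'}\qquad(x\in\A),
\]
so $\|M_{a,b}-\Psi\|\le3/r$. Since $\alpha$, $\beta$ and $\|\cdot\|_e$ are norm continuous, the ratio $\|M_{a,b}\|_e/\max\{\alpha(M_{a,b}),\beta(M_{a,b})\}$ tends to $2/\sqrt3$ as $r\to\infty$.
\end{example}

\section{THE NORM OF AN ELEMENTARY OPERATOR}

On $\BH$ one may insert an invertible scalar matrix and its inverse between $\ba$ and $\bb$. On a nest algebra this matrix can be allowed to vary monotonically along the nest. A \textit{weight} is an operator on $H^m$ of the form
\begin{equation}\label{weight}
W=\sum_{l=1}^nW_l\otimes(P_l-P_{l-1}),
\end{equation}
where $0=P_0<\dots<P_n=I$ belong to $\N$ and $W_1\le\dots\le W_n$ are positive definite $m\times m$ matrices. The weights form a convex cone $\W$. With the conventions $W_0=0$ and $W_{n+1}^{-1}=0$,
\begin{equation}\label{abel}
W=\sum_{l=1}^n(W_l-W_{l-1})\otimes P_{l-1}^\perp,\qquad
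W^{-1}=\sum_{l=1}^n(W_l^{-1}-W_{l+1}^{-1})\otimes P_l ,
\end{equation}
and all the matrix coefficients are positive semidefinite. For $x\in\A_1$ and $P\in\N$ we have $x^*P^\perp x\le P^\perp$. So \eqref{abel} gives $(1\otimes x)^*W(1\otimes x)\le W$, that is,
\begin{equation}\label{easy}
\|W^{1/2}(1\otimes x)W^{-1/2}\|\le1\qquad(x\in\A_1,\ W\in\W).
\end{equation}

The next lemma is a case of the interpolation theorem of Katsoulis, Moore and Trent \cite{kmt}, which extends a result of Lance \cite{lance}. We include the short proof.

\begin{lemma}\label{interp}
Let $u,z\in H^m$, and suppose that $\|P^\perp\sum\lambda_iz_i\|\le\|P^\perp\sum\lambda_iu_i\|$ for all $P\in\N$ and $\lambda\in\mathbb C^m$. Then there is $x\in\A_1$ with $(1\otimes x)u=z$.
\end{lemma}
\begin{proof}
Fix a finite subnest $0=P_0<\dots<P_n=I$. Starting with $x_n=0$, we construct contractions $x_l=P_l^\perp x_lP_l^\perp$ that leave the subnest invariant and satisfy $x_lu_i=P_l^\perp z_i$. Given $x_l$, put $D=(P_{l-1}^\perp-x_l^*x_l)^{1/2}$. For $u'=\sum\lambda_iu_i$ and $z'=\sum\lambda_iz_i$,
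\[
\|Du'\|^2=\|P_{l-1}^\perp u'\|^2-\|P_l^\perp z'\|^2\ge\|(P_l-P_{l-1})z'\|^2 .
\]
Hence there is a contraction $y=(P_l-P_{l-1})y$ with $yDu_i=(P_l-P_{l-1})z_i$ for all $i$. The operator $x_{l-1}=yD+x_l$ has the required properties. In the end $x_0u_i=z_i$. As the subnest increases, any w*-cluster point of the operators $x_0$ belongs to $\A_1$ and proves the lemma.
\end{proof}

We need the dual form of this lemma. For $m=1$ it resembles the duality for the level function studied in \cite{sin}.

\begin{proposition}\label{dual}
For $u,v\in H^m$,
\begin{align*}
\sup_{x\in\A_1}|\langle(1\otimes x)u,v\rangle|
&=\inf_{W\in\W}\|W^{1/2}u\|\,\|W^{-1/2}v\|\\
&=\tfrac12\inf_{W\in\W}\big(\langle Wu,u\rangle+\langle W^{-1}v,v\rangle\big).
\end{align*}
\end{proposition}
\begin{proof}
The two infima agree, as we see by multiplying $W$ by positive scalars. Fix $u$ and call their value $p(v)$. By \eqref{easy}, the supremum is at most $p(v)$. The formula
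\begin{equation}\label{legendre}
\langle W^{-1}v,v\rangle=\sup_{w\in H^m}\big(2\operatorname{Re}\langle v,w\rangle-\langle Ww,w\rangle\big)
\end{equation}
shows that its left side is jointly convex in $(W,v)$. So $p$ is convex. It is also absolutely homogeneous, and $p(v)\le\|u\|\|v\|$. Thus $p$ is a continuous seminorm.

Given $v$, the Hahn--Banach theorem yields $z\in H^m$ with $\langle z,v\rangle=p(v)$ and $|\langle z,v'\rangle|\le p(v')$ for all $v'$. Taking $v'=Wz$, we get $\|W^{1/2}z\|\le\|W^{1/2}u\|$ for every weight $W$. Apply this to $W=\eps I+(\bar\lambda_i\lambda_j)_{i,j}\otimes P^\perp$ and let $\eps\to0$. We obtain the hypothesis of Lemma \ref{interp}. Hence $z=(1\otimes x)u$ for some $x\in\A_1$, and $\langle(1\otimes x)u,v\rangle=p(v)$.
\end{proof}

From now on we assume in the proofs, as we may by homogeneity, that $\|\ba\|\le1$ and $\|\bb\|\le1$. For a pair $s=(\xi,\eta)$ of unit vectors of $H$, put
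\[
g_s(W)=\langle W\bb\xi,\bb\xi\rangle+\langle W^{-1}\ba^*\eta,\ba^*\eta\rangle .
\]
Proposition \ref{dual} gives
\begin{equation}\label{functional}
\sup_{x\in\A_1}|\langle\Phi(x)\xi,\eta\rangle|=\tfrac12\inf_{W\in\W}g_s(W).
\end{equation}
For $0<\eps\le1$, let $\W_\eps$ be the set of weights of the form $\eps I+\sum_lV_l\otimes Q_l^\perp$, where the sum is finite, $Q_l\in\N$, $V_l\ge0$ and $\sum_l\tr V_l\le m/\eps$. If $W\in\W$, then $W'=\eps I+(W^{-1}+\eps I)^{-1}$ belongs to $\W_\eps$ by \eqref{abel}. Since $W'\le W+\eps I$ and $(W')^{-1}\le W^{-1}+\eps I$, we have
\begin{equation}\label{regular}
g_s(W')\le g_s(W)+2\eps\qquad\text{for all }s.
\end{equation}

\begin{lemma}\label{minimax}
Let $E$ be a non-zero projection on $H$, and suppose that
\[
\|E\ba W^{-1/2}\|\,\|W^{1/2}\bb E\|\ge\theta\qquad\text{for all }W\in\W.
\]
For $0<\eps\le1$ there is a finitely supported probability measure $\rho$ on the pairs of unit vectors of $EH$ such that $\int g_s(W)\,d\rho(s)\ge2\theta-\eps$ for all $W\in\W_\eps$.
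\end{lemma}
\begin{proof}
Let $K$ be the set of operators $\eps I+\int_\N d\tau(P)\otimes P^\perp$, where $\tau$ is a regular Borel measure on $\N$ with values in the positive semidefinite $m\times m$ matrices and $\tr\tau(\N)\le m/\eps$. These measures form a w*-compact convex set, and $P\mapsto P^\perp$ is strongly continuous. Hence $K$ is convex and compact in the weak operator topology.

We check that $\W_\eps$ is norm dense in $K$. Fix $\tau$ and $\delta>0$. By regularity, each $S\in\N$ has a neighbourhood $U$ which is an open order interval and satisfies $\tr\tau(U\setminus\{S\})<\delta$. Take a finite subcover. Its points $S$ and its endpoints, together with $0$ and $I$, form a subnest $P_0<\dots<P_n$ with $\tr\tau((P_{l-1},P_l))<\delta$ for all $l$. Move the mass of each open interval $(P_{l-1},P_l)$ to $P_{l-1}$. The new operator is in $\W_\eps$. It differs from the old one by
\[
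\sum_{l=1}^n\int_{(P_{l-1},P_l)}d\tau(P)\otimes(P-P_{l-1}).
\]
The $l$th term lies between $0$ and $\delta\,1\otimes(P_l-P_{l-1})$, so the sum has norm at most $\delta$.

Let $s$ run over the pairs of unit vectors of $EH$. Then
\[
\sup_sg_s(W)=\|W^{1/2}\bb E\|^2+\|E\ba W^{-1/2}\|^2\ge2\theta
\]
for $W\in\W_\eps$, and hence for $W\in K$. The function $(W,\rho)\mapsto\int g_s(W)\,d\rho(s)$ is affine in $\rho$. By \eqref{legendre}, it is convex and lower semicontinuous in $W$ on the compact convex set $K$. Under these hypotheses the minimax theorem \cite{fan} gives
\[
\sup_\rho\min_{W\in K}\int g_s(W)\,d\rho(s)=\min_{W\in K}\sup_sg_s(W)\ge2\theta.\qedhere
\]
\end{proof}

\begin{theorem}\label{norm}
The norm and the completely bounded norm of $\Phi$ on $\A$ are
\begin{align*}
\|\Phi\|&=\sup_{\|\xi\|=\|\eta\|=1}\ \inf_{W\in\W}\|W^{-1/2}\ba^*\eta\|\,\|W^{1/2}\bb\xi\|,\\
\|\Phi\|_{cb}&=\inf_{W\in\W}\|\ba W^{-1/2}\|\,\|W^{1/2}\bb\| .
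\end{align*}
\end{theorem}
\begin{proof}
The first formula follows from Proposition \ref{dual}. Let $\theta$ be the infimum in the second. The algebra $M_r(\A)$ is the nest algebra of $\{1_r\otimes P:P\in\N\}$, and the weights of this nest are the ampliations of those of $\N$. The $r$th amplification $\Phi^{(r)}$ has symbols $1_r\otimes a_i$ and $1_r\otimes b_i$. So \eqref{easy} gives $\|\Phi^{(r)}\|\le\theta$.

Apply Lemma \ref{minimax} with $E=I$, and let $\rho$ give mass $p_l$ to $(\xi_l,\eta_l)$, for $l=1,\dots,r$. Formula \eqref{functional}, for $\Phi^{(r)}$ and the unit vectors $(\sqrt{p_l}\,\xi_l)_l$ and $(\sqrt{p_l}\,\eta_l)_l$, together with \eqref{regular} yields
\[
\|\Phi^{(r)}\|\ge\tfrac12\inf_{W\in\W}\int g_s(W)\,d\rho(s)\ge\theta-\tfrac32\eps.\qedhere
\]
\end{proof}

\begin{remark}
For $\N=\{0,I\}$ the first formula is a form of Timoney's formula \cite{tim}, and the second is Haagerup's theorem; see \cite[Section 5.4]{am}. The numbers $\alpha(\Phi)$ and $\beta(\Phi)$ are obtained from the first formula by restricting $\eta$, respectively $\xi$, to $F^\perp H$ and taking the infimum over $F\in\F$.
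\end{remark}

\section{WEAKLY COMPACT ELEMENTARY OPERATORS}

Replacing the norms in Theorem \ref{norm} by essential norms, we define
\[
\nu=\nu(\ba,\bb)=\inf_{W\in\W}\|\ba W^{-1/2}\|_e\,\|W^{1/2}\bb\|_e .
\]
Our aim is to prove that $\|\Phi\|_w=\nu$. The first lemma gives the upper estimate.

\begin{lemma}\label{upper}
For every $\delta>0$ there is $k\in\kn$ such that the map $\Phi_k(x)=(I-k)\Phi(x)(I-k)$ satisfies $\|\Phi_k\|_{cb}<\nu+\delta$. The map $\Phi-\Phi_k$ is weakly compact and its values are compact operators.
\end{lemma}
\begin{proof}
Choose $W\in\W$ and $F\in\F$ with $\|F^\perp\ba W^{-1/2}\|\|W^{1/2}\bb F^\perp\|<\nu+\delta$. For $f$ as in Lemma \ref{approx}, the operator $I-f=F^\perp(I-f)F^\perp$ is a contraction. If the tolerance in that lemma is small enough, then
\[
\|(I-k)\ba W^{-1/2}\|\,\|W^{1/2}\bb(I-k)\|<\nu+\delta ,
\]
and Theorem \ref{norm} applies. Finally, $\Phi-\Phi_k=\sum_i(M_{ka_i,b_i}+M_{(I-k)a_i,b_ik})$. Each term has a compact symbol, and so is weakly compact by \cite{ake}.
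\end{proof}

For the lower estimate we must replace the measure of Lemma \ref{minimax} by a single pair of vectors. We average almost orthogonal vectors, as in the usual proof that the essential numerical range is convex. Here the approximation has to be uniform over the whole nest. We achieve this by choosing the vectors at random and arguing as in the Glivenko--Cantelli theorem.

\begin{lemma}\label{sample}
For every $F\in\F$ and $\delta>0$ there are $x\in\A_1$ and unit vectors $\xi,\eta\in F^\perp H$ with $|\langle\Phi(x)\xi,\eta\rangle|>\nu-\delta$.
\end{lemma}
\begin{proof}
Fix $0<\eps\le1$ with $2\eps<\delta$. For a pair $s=(\xi,\eta)$ of unit vectors and $P\in\N$, consider the $2m\times2m$ matrix
\[
\Gamma_s(P)=\big(\langle Pb_j\xi,b_i\xi\rangle\big)_{i,j}\oplus\big(\langle Pa_j^*\eta,a_i^*\eta\rangle\big)_{i,j}.
\]
It is positive semidefinite, has trace at most $2$, and is a continuous increasing function of $P$. Let $W\in\W_\eps$. By the definition of $\W_\eps$ and the second formula in \eqref{abel}, there are finitely many $Q_l\in\N$ and matrices $B_l$, independent of $s$, such that
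\begin{equation}\label{linear}
g_s(W)=\sum_l\tr\big(B_l\Gamma_s(Q_l)\big),\qquad\sum_l\|B_l\|_1\le\frac{4m}{\eps}.
\end{equation}
Indeed, the coefficients coming from $W$ contribute at most $m\eps+2m/\eps$, and those from $W^{-1}$ contribute $\tr W_1^{-1}\le m/\eps$.

Let $r$ be a positive integer and $N=r^3$. We choose successively projections $F=F_1\le F_2\le\dots$ in $\F$ and measures $\rho_1,\dots,\rho_N$. Given $F_n$, Lemma \ref{minimax} with $E=F_n^\perp$ and $\theta=\nu$ provides a finitely supported probability measure $\rho_n$ on the pairs of unit vectors of $F_n^\perp H$ with
\begin{equation}\label{mean}
\int g_s(W)\,d\rho_n(s)\ge2\nu-\eps\qquad(W\in\W_\eps).
\end{equation}
Choose $F_{n+1}\ge F_n$ so that, for every $(\xi',\eta')$ in the support of $\rho_n$, its range contains $\xi'$ and $\eta'$, and
\[
\|F_{n+1}^\perp b_i^*Pb_j\xi'\|\le N^{-2},\quad\|F_{n+1}^\perp a_iPa_j^*\eta'\|\le N^{-2}\qquad(P\in\N,\ i,j\le m).
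\]
This is possible because $\{Pw:P\in\N\}$ is norm compact for every $w\in H$.

Let $s_n=(\xi_n,\eta_n)$, $n=1,\dots,N$, be independent random pairs with distributions $\rho_n$. Then $\xi=N^{-1/2}\sum\xi_n$ and $\eta=N^{-1/2}\sum\eta_n$ are unit vectors of $F^\perp H$. Put $X(P)=N^{-1}\sum\Gamma_{s_n}(P)$. By the choice of the $F_n$, the cross terms contribute at most $1/N$ to each entry of $\Gamma_{(\xi,\eta)}(P)$. Thus
\begin{equation}\label{cross}
\|\Gamma_{(\xi,\eta)}(P)-X(P)\|\le m/N\qquad(P\in\N).
\end{equation}

Let $Y(P)=\mathbb EX(P)$. For each fixed $P$, independence gives the estimate $\mathbb E\|X(P)-Y(P)\|_2^2\le4/N$ in the Hilbert--Schmidt norm. The function $\tr Y:\N\to[0,2]$ is continuous and increasing. Cover $[0,2]$ by $r$ closed intervals of length $2/r$. Each non-empty inverse image is closed, so it has a least element $P'$ and a greatest element $P''$, and $0\le Y(P'')-Y(P')\le(2/r)1$. Let $D$ be the maximum of $\|X-Y\|$ over all these elements, of which there are at most $2r$. Then $\mathbb ED^2\le8r/N$, so $D\le3/r$ for some outcome. Fix that outcome. Every $P\in\N$ lies between some $P'$ and the corresponding $P''$, and by monotonicity
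\[
X(P')-Y(P'')\le X(P)-Y(P)\le X(P'')-Y(P').
\]
Hence $\|X(P)-Y(P)\|\le D+2/r\le5/r$ for all $P\in\N$.

Combining this with \eqref{linear}, \eqref{mean} and \eqref{cross}, we find that
\[
g_{(\xi,\eta)}(W)\ge2\nu-\eps-\frac{4m}\eps\Big(\frac5r+\frac m{r^3}\Big)\qquad(W\in\W_\eps).
\]
If $r$ was taken large enough, the right side is at least $2\nu-2\eps$. By \eqref{regular}, $g_{(\xi,\eta)}\ge2\nu-4\eps$ on all of $\W$. The lemma now follows from \eqref{functional}.
\end{proof}

\begin{proposition}\label{embed}
Suppose that $\|\ba\|,\|\bb\|\le1$ and let $0<\delta<1$. There is a linear map $J:\ell^\infty\to\A$ with $\|J\|\le1+3\delta$ such that, for all $t\in\ell^\infty$,
\[
\|\Phi(Jt)\|\ge(\nu-4\delta)\|t\|_\infty,\qquad\|\Phi(Jt)\|_e\ge(\nu-\delta)\limsup_n|t_n| .
\]
\end{proposition}
\begin{proof}
For each $F\in\F$, Lemma \ref{sample} gives $x_F\in\A_1$ and unit vectors $\xi_F,\eta_F$, orthogonal to $FH$ and to all the spaces $a_iFH$ and $b_i^*FH$, such that $|\langle\Phi(x_F)\xi_F,\eta_F\rangle|>\nu-\delta$. Apply Lemma \ref{hump} to
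\[
\Omega(F)=\{\xi_F,\eta_F\}\cup\{b_i\xi_F,\,a_i^*\eta_F:i\le m\},
\]
and write $x_n,\xi_n,\eta_n$ for the choices made at $F_n$. The vectors of $\Omega(F_n)$ are fixed by $h_n$ and annihilated by the other $h_l$. In particular, $(\xi_n)$ and $(\eta_n)$ are orthonormal sequences. Define
\[
J_0t=\sum_nt_nh_nx_nh_n,\qquad Jt=\sum_nt_nk_nx_nk_n .
\]
The first series converges strongly, and $\|J_0\|\le1$. Since $\|k_nx_nk_n-h_nx_nh_n\|\le3\delta2^{-n}$, so does the second, and $Jt-J_0t$ is a compact operator of norm at most $3\delta\|t\|_\infty$. Also $Jt\in\A$. Both estimates now follow from
\[
\langle\Phi(J_0t)\xi_n,\eta_n\rangle=t_n\langle\Phi(x_n)\xi_n,\eta_n\rangle.\qedhere
\]
\end{proof}

We can now compute the distance. Let $(\mathbf e_n)$ be the usual basis of $c_0$. A weakly compact operator $S$ on $c_0$ is compact, by the theorems of Gantmacher and Schur, and therefore $\|S\mathbf e_n\|\to0$.

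\begin{theorem}\label{distance}
For every nest and every elementary operator $\Phi$ on its nest algebra,
\[
\|\Phi\|_w=\inf_{W\in\W}\|\ba W^{-1/2}\|_e\,\|W^{1/2}\bb\|_e .
\]
\end{theorem}
\begin{proof}
Lemma \ref{upper} gives $\|\Phi\|_w\le\nu$. If $T$ is weakly compact and $J$ is as in Proposition \ref{embed}, then $\|TJ\mathbf e_n\|\to0$. Hence
\[
(1+3\delta)\|\Phi-T\|\ge\limsup_n\|\Phi(J\mathbf e_n)\|\ge\nu-4\delta ,
\]
and we let $\delta\to0$.
\end{proof}

The next theorem is the counterpart of Theorem \ref{compact} for weak compactness.

\begin{theorem}\label{weak}
The following are equivalent.
\begin{enumerate}
\item $\Phi$ is weakly compact.
\item $\Phi$ is not bounded below on any subspace of $\A$ isomorphic to $\ell^\infty$.
\item $\Phi(\A)\subseteq\KH$.
\item $\nu(\ba,\bb)=0$.
\item There is a change of symbols such that, for every $j$,
\[
\inf_{P\in\N}\big(\|c_jP\|_e+\|P^\perp d_j\|_e\big)=0 .
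\]
\item There is a change of symbols such that every $M_{c_j,d_j}$ is weakly compact on $\A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (6)$\Rightarrow$(1)$\Rightarrow$(2). If $\nu>0$, then (2) and (3) both fail by Proposition \ref{embed}. Lemma \ref{upper} shows that (4) implies (3). To see that (5) implies (6), apply Theorem \ref{distance}, with $W=I$, to the two terms of \eqref{split}. This gives
\[
\|M_{c,d}\|_w\le\|cP\|_e\|d\|+\|c\|\|P^\perp d\|_e\qquad(P\in\N).
\]

It remains to prove that (4) implies (5). By a \textit{cut} we mean a set $L\subseteq\N$ with $0\in L$ and $I\notin L$ which contains all the predecessors of each of its elements. For a cut $L$ put
\[
p_L(a)=\inf_{Q\in\N\setminus L}\|aQ\|_e,\qquad q_L(b)=\inf_{P\in L}\|P^\perp b\|_e .
\]
These are monotone limits of seminorms, hence seminorms on $\BH$. The cuts are totally ordered by inclusion, so the subspaces $X_L=\{\lambda:p_L(a_\lambda)=0\}$ form a chain. Make the change of symbols given by Lemma \ref{flags} for this chain. We claim that
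\begin{equation}\label{cut}
p_L(c_j)>0\quad\Longrightarrow\quad q_L(d_j)=0 .
\end{equation}

If $p_L(c_j)>0$, then $\mu^j\in X_L^\circ$. As $\mathbb C^m$ is finite dimensional, there is a constant $C$ with $|\mu^j\cdot\lambda|\le Cp_L(a_\lambda)$ for all $\lambda$. Let $W$ be a weight as in \eqref{weight}, and let $l$ be the index with $P_{l-1}\in L$ and $P_l\notin L$. The columns $\sigma^1,\dots,\sigma^m$ of $W_l^{-1/2}$ and the rows $\omega^1,\dots,\omega^m$ of $W_l^{1/2}$ are dual bases. Since $W^{-1}\ge W_l^{-1}\otimes P_l$ and $W\ge W_l\otimes P_{l-1}^\perp$, we have
\[
a_{\sigma^i}P_l\,a_{\sigma^i}^*\le\ba W^{-1}\ba^*,\qquad b_{\omega^i}^*P_{l-1}^\perp b_{\omega^i}\le\bb^*W\bb .
\]
Thus $p_L(a_{\sigma^i})\le\|\ba W^{-1/2}\|_e$ and $q_L(b_{\omega^i})\le\|W^{1/2}\bb\|_e$. From $\mu^j=\sum_i(\mu^j\cdot\sigma^i)\omega^i$ we obtain
\[
q_L(d_j)\le mC\,\|\ba W^{-1/2}\|_e\,\|W^{1/2}\bb\|_e .
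\]
The constant $C$ does not depend on $W$, so (4) gives \eqref{cut}.

Finally, let $\eps>0$ and $L=\{P\in\N:\|c_jP\|_e<\eps\}$. If $I\in L$, the expression in (5) is less than $\eps$ at $P=I$. Otherwise $L$ is a cut with $p_L(c_j)\ge\eps$. By \eqref{cut}, some $P\in L$ satisfies $\|P^\perp d_j\|_e<\eps$, and the expression is less than $2\eps$ at this $P$.
\end{proof}

\begin{remark}
For $m=1$, condition (5) replaces the four alternatives of \cite[Theorem 4.6]{aa}; compare also \cite[Theorem 4.8]{aa}. For symbols in $\A$, the equivalence of (1) and (3) also follows from \cite[Proposition 4.1]{aa}.
\end{remark}

Theorem \ref{compact} tests compactness on one corner $P\BH P_-^\perp$ at a time. The following example shows that the distance in Theorem \ref{distance} cannot be estimated in this way, even up to a constant.

\begin{example}
Let $H_0$ be infinite dimensional, let $H=H_0^{n+2}$, and let $\A$ consist of the upper triangular operator matrices indexed by $0,\dots,n+1$. Put
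\[
a=\sum_{l=1}^n2^lE_{0l}\otimes I,\qquad b=\sum_{l=1}^n2^{-l}E_{l,n+1}\otimes I .
\]
Summing two geometric series gives $\|aP\|\|P_-^\perp b\|\le4/3$ for all $P\in\N$. So $M_{a,b}$ has norm at most $4/3$ on every corner. On the other hand, Theorem \ref{distance} and Lemma \ref{upper} give $\|M_{a,b}\|_w=\nu\ge\|M_{a,b}(I)\|_e=n$.
\end{example}

\section{ELEMENTARY OPERATORS ON $\Alg\N/\kn$}

In this section the symbols belong to $\A$. Let $\pi:\A\to\A/\kn$ be the quotient map and let $\dot\Phi=\sum_{i=1}^mM_{\pi(a_i),\pi(b_i)}$. Every elementary operator on the quotient has this form.

\begin{theorem}\label{calkin}
We have
\[
\|\dot\Phi\|_w=\|\dot\Phi\|_e=\|\dot\Phi\|=\|\dot\Phi\|_{cb}=\|\Phi\|_w=\inf_{W\in\W}\|\ba W^{-1/2}\|_e\,\|W^{1/2}\bb\|_e .
\]
\end{theorem}
\begin{proof}
The last equality is Theorem \ref{distance}. The map $\Phi_k$ of Lemma \ref{upper} also induces $\dot\Phi$, and therefore
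\[
\|\dot\Phi\|_w\le\|\dot\Phi\|_e\le\|\dot\Phi\|\le\|\dot\Phi\|_{cb}\le\nu .
\]
For the reverse inequality take $J$ from Proposition \ref{embed}. As in the proof of \cite[Theorem 5.1]{aa}, split $\mathbb N$ into infinite sets $A_1,A_2,\dots$. Let $U:c_0\to\ell^\infty$ be the isometry that sends $\mathbf e_n$ to the characteristic function of $A_n$, and put $S=\pi JU$. Then $\|S\|\le1+3\delta$ and
\[
\|\dot\Phi S\mathbf e_n\|\ge\|\Phi(JU\mathbf e_n)\|_e\ge\nu-\delta\qquad(n\ge1).
\]
If $T$ is a weakly compact operator on $\A/\kn$, then $\|TS\mathbf e_n\|\to0$. It follows that $(1+3\delta)\|\dot\Phi-T\|\ge\nu-\delta$. Letting $\delta\to0$ gives $\|\dot\Phi\|_w\ge\nu$.
\end{proof}

\begin{corollary}
Every weakly compact elementary operator on $\Alg\N/\kn$ is zero. Moreover, $\dot\Phi=0$ if and only if $\Phi$ satisfies the conditions of Theorem \ref{weak}.
\end{corollary}

\begin{remark}
For $m=1$ the first assertion of the corollary is \cite[Theorem 5.1]{aa}. For $\N=\{0,I\}$, Theorem \ref{calkin} reduces to the identities for the Calkin algebra recalled in the introduction. If all the projections of $\N$ other than $I$ have finite rank, then every weight is a finite rank perturbation of a constant one. In that case the theorem gives $\|M_{a,b}\|_w=\|a\|_e\|b\|_e$, which is the quantitative form of \cite[Corollary 4.9]{aa}.
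\end{remark}

\end{document}
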